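# Polish groups, shy from relative freedom

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

**§1 Relatively free groups**

[A chain of commutator equations can be solved in a relatively free group only if its constants eventually lie in the upper central series.]

**§2 Solving equations in complete metric groups**

[The main lemma: a homomorphism onto a relatively free group of uncountable rank is continuous modulo some term of that series.]

**§3 Conclusions**

[We determine which uncountable relatively free groups are Polish, and which carry a non-discrete complete metric.]

**§4 Nilpotent groups as images of compact groups**

[A construction with restricted Lie algebras shows that the restriction on homomorphic images found in §3 is exact.]

**§5 On automorphism groups of uncountable structures**

[A structure of cardinality $\beth_\omega$ can have a free automorphism group of larger rank.]

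## §0 Introduction

Shelah [Sh11, Theorem 0.1] proved that an uncountable Polish group is never free, and that the same holds for any complete metric group whose density is less than its cardinality. He also observed [Sh11, 2.9, 2.10] that a Polish group can be uncountable and free in a *variety*, namely that of elementary abelian $p$-groups. So the question is for which varieties the theorem survives. We answer it for all varieties of groups.

Write $F_{\mathbf V}(X)$ for the free group on $X$ in the variety $\mathbf V$, and $\mathfrak c=2^{\aleph_0}$.

**0.1 Theorem.** *Let $\mathbf V$ be a non-trivial variety of groups, $X$ an uncountable set and $F=F_{\mathbf V}(X)$.*

1) *$F$ has a Polish group topology if and only if $\mathbf V$ is abelian of finite exponent and $|X|=\mathfrak c$.*

2) *Let $\aleph_0\le\mu<|X|$. Then $F$ is a homomorphic image of a complete metric group of density $\le\mu$ if and only if $\mathbf V$ is nilpotent of finite exponent and $|X|\le\mu^{\aleph_0}$. For $\mu=\aleph_0$ that group can be taken compact.*

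3) *$F$ has a non-discrete completely metrizable group topology if and only if $|X|\ge\mathfrak c$ and the centre of $F_{\mathbf V}(\omega)$ contains a copy of $\mathbb Q$ or of $\mathbb Z/p\mathbb Z$ for some prime $p$.*

The three conditions on $\mathbf V$ are different. For no $n\ge3$ is an uncountable free Burnside group of exponent $n$ Polish. Yet groups of exponent $3$ are nilpotent, so the free one of rank $\mathfrak c$ is an image of a compact metric group. The free centre-by-metabelian group of rank $\mathfrak c$ is not an image of any Polish group, but it has central involutions [Gu73], so it satisfies (3).

For absolutely free groups and free abelian groups, non-existence of such topologies already follows from Dudley's automatic continuity theorem [Du61]; see also Solecki [So99]. Khelif [Kh05] extended Shelah's theorem to $\aleph_1$-free images of Polish groups, and Bogopolski and Corson [BC22] treated acylindrically hyperbolic groups. Conner, Corson and Kent [CCK26] proved automatic continuity for countable torsion-free residually finite targets. The closest classification is that of Herzog, Paolini and Shelah [HPS26], for varieties of modules: a countable ring has an uncountable free Polish left module exactly when it is left perfect and right coherent.

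When $\mathbf V$ has infinite exponent, 0.1(1) and 0.1(2) reduce to Dudley's theorem by abelianizing. When $F_{\mathbf V}(\omega)$ is torsion-free and residually finite, 0.1(3) follows easily from [CCK26]. These arguments, like Shelah's, rest on extracting roots of high order, and give nothing in finite exponent. Our main lemma 2.3 uses commutators with unused generators instead, and needs no information on the laws of $\mathbf V$.

A second assertion of [Sh11], Conclusion 4.5(2), is that a structure of cardinality $\beth_\omega$ cannot have a free automorphism group of cardinality $>\beth_\omega$. This turns out to be false. We give a counterexample and a substitute.

**0.2 Theorem.**

1) *For every $\lambda\ge\mathfrak c$ there is a structure of cardinality $\lambda$, with countable vocabulary, whose automorphism group is free of rank $\lambda^{\aleph_0}$.*

2) *Let $\mathbb A$ be a structure of cardinality $\lambda>\operatorname{cf}(\lambda)=\aleph_0$. If $\operatorname{Aut}(\mathbb A)$ maps onto $F_{\mathbf V}(X)$, and $|X|>\lambda^\kappa$ for all $\kappa<\lambda$, then $\mathbf V$ is nilpotent of finite exponent.*

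Lücke and Shelah [LS14, Question 1.1] ask for which $\lambda$ some field of cardinality $\lambda$ has a free automorphism group of cardinality $>\lambda$. Fields and arbitrary structures with countable vocabulary are interchangeable here [LS14, §2]. They prove that $\lambda=\lambda^{\aleph_0}$ suffices. By 0.2(1) so does $\mathfrak c\le\lambda<\lambda^{\aleph_0}$. Hence the answer is positive, in ZFC, for every $\lambda\ge\mathfrak c$.

We leave the following open.

**0.3 Question.** Suppose a non-separable complete metric group $G$ of density $<|G|$ is itself relatively free. By 0.1(2) it is nilpotent of finite exponent. Must it be abelian?

**0.4 Notation.**

1) A *complete metric group* is a topological group whose topology comes from a complete metric, not necessarily an invariant one. Homomorphisms are not assumed continuous.

2) $[u,v]=u^{-1}v^{-1}uv$, and longer commutators are left-normed.

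3) $1=Z_0(G)\le Z_1(G)=Z(G)\le Z_2(G)\le\dots$ is the upper central series, and $\gamma_i(G)$ is the lower central series.

4) $E(S)$ is the absolutely free group on $S$.

5) Items of [Sh11] and [LS14] are numbered as in the arXiv versions.

## §1 Relatively free groups

**1.1 Notation.** In this section $X$ is infinite, $F=F_{\mathbf V}(X)$ and $Z_j=Z_j(F)$. For $Y\subseteq X$ let $F(Y)\cong F_{\mathbf V}(Y)$ be the subgroup generated by $Y$. Let $r_Y:F\to F(Y)$ be the retraction sending $X\setminus Y$ to $1$.

**1.2 Claim.**

1) *Each $Z_j$ is fully invariant. Hence $F/Z_j$ is relatively free. If two distinct members of $X$ are congruent modulo $Z_j$, then $F=Z_j$, so $\mathbf V$ is nilpotent.*

2) *If $u,v\in F(Y)$, $a\in X\setminus Y$ and $[u,a]\equiv[v,a]\pmod{Z_j}$, then $u\equiv v\pmod{Z_{j+1}}$.*

3) *If $Y\subseteq X$ is infinite, then $Z(F(Y))\subseteq Z(F)$.*

*Proof.* 1) Surjective endomorphisms map $Z_j$ into itself. As $X$ is infinite, any endomorphism agrees on a given finite subset of $X$ with a surjective one. For the last statement, send one of the two generators to $1$ and the other to an arbitrary element.

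2) Given $g\in F$, apply an endomorphism which fixes $Y$ and sends $a$ to $g$. By (1), $[u,g]\equiv[v,g]\pmod{Z_j}$. This says that $uv^{-1}$ commutes with $g$ modulo $Z_j$.

3) An element of $Z(F(Y))$ lies in $F(W)$ for a finite $W\subseteq Y$, and commutes with some $a\in Y\setminus W$. Use (2) with $v=1$ and $j=0$. $\square_{1.2}$

**1.3 Claim.** *Assume*

(a) *$Y\subseteq X$, and $a_n\in X\setminus Y$ for $n<\omega$ are pairwise distinct;*

(b) *$\beta_n\in F(Y)$ and $\xi_n\in F$ for $n<\omega$;*

(c) *$\xi_n=\beta_n[\xi_{n+1},a_n]$ for every $n$.*

*Then $\beta_n\in Z_n$ for all large enough $n$.*

*Proof.* Let $Y_n=Y\cup\{a_i:i<n\}$. Choose a finite $W\subseteq X$ with $\xi_0\in F(W)$, and fix any $n$ with $a_n\notin W$. Put
$$u_i=r_{Y_n}(\xi_i),\qquad v_i=r_{Y_{n+1}}(\xi_i)\qquad(i\le n),$$
and put $u_{n+1}=1$, $v_{n+1}=\beta_{n+1}$. The two retractions agree on $W$, so $u_0=v_0$.

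$(*)_1$ For $i\le n$ we have $u_i=\beta_i[u_{i+1},a_i]$ and $v_i=\beta_i[v_{i+1},a_i]$.

[Why? For $i<n$ both retractions fix $\beta_i$ and $a_i$. Next, $r_{Y_n}$ kills $a_n$, so $u_n=\beta_n$. Finally, $r_{Y_{n+1}}$ fixes $a_n$ and kills $a_{n+1}$, so it sends $\xi_{n+1}$ to $\beta_{n+1}$.]

$(*)_2$ For $i\le n+1$ we have $u_i,v_i\in F(Y\cup\{a_\ell:i\le\ell\le n\})$.

[Why? By downward induction on $i$, using $(*)_1$.]

$(*)_3$ For $i\le n+1$ we have $u_i\equiv v_i\pmod{Z_i}$.

[Why? This holds for $i=0$. If it holds for $i\le n$, then $[u_{i+1},a_i]\equiv[v_{i+1},a_i]\pmod{Z_i}$ by $(*)_1$. By $(*)_2$ we can apply 1.2(2).]

For $i=n+1$ this gives $\beta_{n+1}\in Z_{n+1}$. $\square_{1.3}$

## §2 Solving equations in complete metric groups

We need only a simple form of the completeness lemma [Sh11, 3.1]. The idea is already in [Du61].

**2.1 Claim.** *Let $(H,d)$ be a complete metric group. Suppose that we choose, by induction on $n$, elements $b_n\in H$ and continuous maps $t_n:H\to H$ with $t_n(1)=1$. There are neighbourhoods $U_n$ of $1$, each depending only on $\langle b_i,t_i:i<n\rangle$, such that if $b_n\in U_n$ for all $n$, then the system*
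$$h_n=b_n\,t_n(h_{n+1})\qquad(n<\omega)$$
*has a solution in $H$.*

*Proof.* Let $s_i(h)=b_it_i(h)$ and $s_{i,n}=s_i\circ\dots\circ s_{n-1}$ for $i\le n$, where $s_{n,n}$ is the identity. Put
$$U_n=\{b: d(s_{i,n}(b),s_{i,n}(1))<2^{-n}\text{ for all }i\le n\}.$$
Since $s_{i,n+1}(1)=s_{i,n}(b_n)$, each sequence $\langle s_{i,n}(1):n\ge i\rangle$ is Cauchy. Let $h_i$ be its limit. By continuity, $h_i=s_i(h_{i+1})$. $\square_{2.1}$

The next claim is known; see [CC19]. We include the short proof. Recall that a subgroup which is not open contains no neighbourhood of $1$.

**2.2 Claim.** *Let $C$ be a countable torsion-free abelian group containing no copy of $\mathbb Q$. Every homomorphism $\psi$ from a complete metric group to $C$ has open kernel.*

*Proof.* Write $C=\{c_n:n<\omega\}$ additively. As $C$ is torsion-free, $\bigcap_{m\ge1}mC$ is divisible, hence zero.

Suppose the kernel is not open. We use 2.1 with $t_n(h)=h^{m_n}$, and write $M_n=\prod_{i<n}m_i$. At stage $n$ choose $b_n\in U_n$ such that
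$$e_n:=\sum_{i\le n}M_i\psi(b_i)-c_n\ne0.$$
This is possible because $\psi$ is not constant on $U_n$. Then choose $m_n\ge1$ with $e_n\notin m_nC$.

A solution of the system satisfies $\psi(h_0)=\sum_{i\le n}M_i\psi(b_i)+M_{n+1}\psi(h_{n+1})$. Taking $n$ with $\psi(h_0)=c_n$, we get $e_n\in m_nC$, a contradiction. $\square_{2.2}$

**2.3 Main Lemma.** *Let $H$ be a complete metric group, $X$ uncountable, and $\varphi$ a homomorphism from $H$ onto $F=F_{\mathbf V}(X)$. Then $\varphi^{-1}(Z_j(F))$ is open for some $j<\omega$.*

*Proof.* Otherwise there is a sequence $c_k\to1$ in $H$ with $\varphi(c_k)\notin Z_k(F)$. Take a countable $Y\subseteq X$ with all $\varphi(c_k)$ in $F(Y)$. Choose distinct $a_n\in X\setminus Y$ and preimages $\tilde a_n\in H$ of them.

Apply 2.1 with $t_n(h)=[h,\tilde a_n]$ and $b_n=c_{k(n)}$, where $k(n)\ge n$ is so large that $b_n\in U_n$. Let $\langle h_n:n<\omega\rangle$ be a solution. Then $\beta_n=\varphi(b_n)$ and $\xi_n=\varphi(h_n)$ satisfy the assumptions of 1.3. But $\beta_n\notin Z_n(F)$ for every $n$, a contradiction. $\square_{2.3}$

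**2.4 Claim.** *In 2.3, assume also that $Z(F_{\mathbf V}(\omega))$ is torsion-free and contains no copy of $\mathbb Q$. Then $\ker\varphi$ is open.*

*Proof.* Write $Z_j=Z_j(F)$. If the claim fails, then by 2.3 there is $i$ such that $K=\varphi^{-1}(Z_{i+1})$ is open and $\varphi^{-1}(Z_i)$ is not. The subgroup $K$ is also closed, so it is a complete metric group.

Choose $c_k\in K$ with $c_k\to1$ and $\varphi(c_k)\notin Z_i$. Take a countably infinite $Y_0\subseteq X$ with all $\varphi(c_k)$ in $F(Y_0)$. Take distinct $a_1,\dots,a_i\in X\setminus Y_0$, and let $Y=Y_0\cup\{a_1,\dots,a_i\}$.

For $\ell\ge1$ and $a\in F$, the map $u\mapsto[u,a]$ induces a homomorphism $Z_{\ell+1}/Z_\ell\to Z_\ell/Z_{\ell-1}$. Therefore
$$\psi(h)=r_Y([\varphi(h),a_1,\dots,a_i])$$
defines a homomorphism from $K$ to $Z(F(Y))\cong Z(F_{\mathbf V}(\omega))$. For $i=0$ the bracket means $\varphi(h)$.

Applying 1.2(2) $i$ times with $v=1$ gives $[\varphi(c_k),a_1,\dots,a_i]\neq1$, and $r_Y$ fixes this element. So $\psi(c_k)\ne1$ for all $k$, contradicting 2.2. $\square_{2.4}$

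## §3 Conclusions

**3.1 Conclusion.** *If $\aleph_0\le\mu<|X|$ and a complete metric group $H$ of density $\le\mu$ maps onto $F=F_{\mathbf V}(X)$, where $\mathbf V$ is non-trivial, then $\mathbf V$ is nilpotent of finite exponent and $|X|\le\mu^{\aleph_0}$.*

*Proof.* Open subgroups of $H$ have index $\le\mu$. So by 2.3 two distinct members of $X$ are congruent modulo some $Z_j(F)$, and $\mathbf V$ is nilpotent by 1.2(1).

If $\mathbf V$ does not have finite exponent, then $\mathbb Z\in\mathbf V$, so $H$ maps onto the free abelian group on $X$. By 2.4 for the variety of abelian groups, the kernel is open. This contradicts $|X|>\mu$.

Lastly, a metric space of density $\le\mu$ has at most $\mu^{\aleph_0}$ points. $\square_{3.1}$

To pass from "nilpotent" to "abelian" we must use the topology of $F$ itself, as §4 will show. The category argument below has a counterpart for modules in [HPS26], where it yields coherence.

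**3.2 Conclusion.** *Theorem 0.1(1) holds.*

*Proof.* Let $\mathbf V$ be the variety of abelian groups of exponent dividing $e>1$. The compact group $(\mathbb Z/p^k\mathbb Z)^\omega$ is bounded, hence a direct sum of cyclic groups. Its elements of order $p$ are all divisible by $p^{k-1}$, so it is a direct sum of $\mathfrak c$ copies of $\mathbb Z/p^k\mathbb Z$. Thus $(\mathbb Z/e\mathbb Z)^\omega\cong F_{\mathbf V}(\mathfrak c)$.

Conversely, let $F=F_{\mathbf V}(X)$ be an uncountable Polish group. Then $|X|=\mathfrak c$, and by 3.1, $\mathbf V$ is nilpotent of finite exponent. Suppose its class is $c\ge2$. The subgroup $Z_{c-2}(F)$ is closed. By 1.2(1) the Polish group $F/Z_{c-2}(F)$ is relatively free on a copy of $X$, and its class is exactly $2$. So we may assume $c=2$.

Let $e$ be the exponent of $F$, and let $m>1$ be the order of $[x,y]$ for distinct $x,y\in X$. The derived group $F'$ is central of exponent $m$, and all $m$-th powers are central. For $G\le F$ and $k<\omega$ put
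$$S_k(G)=\{g^m[u_1,v_1]\cdots[u_k,v_k]:g,u_i,v_i\in G\}.$$

$(*)_1$ $Z(F)=\bigcup_kS_k(F)$.

[Why? Let $z=x_1^{\ell_1}\cdots x_s^{\ell_s}w$ be central, with distinct $x_i\in X$ and $w\in F'$. For another generator $y$ we have $1=[z,y]=\prod_i[x_i,y]^{\ell_i}$. Applying $r_{\{x_i,y\}}$ gives $m\mid\ell_i$. So $z$ is an $m$-th power modulo $F'$.]

$(*)_2$ There is $k$ such that countably many translates $z_nS_k(F)S_k(F)^{-1}$ cover $Z(F)$.

[Why? $Z(F)$ is closed, hence Polish. The sets $S_k(F)$ are analytic, so they have the Baire property in $Z(F)$ [Ke95, 21.6]. By $(*)_1$ one of them is non-meagre there. By Pettis's theorem [Ke95, 9.9], $S_k(F)S_k(F)^{-1}$ is then a neighbourhood of $1$ in $Z(F)$. Now use separability.]

Take a countable $Y_0\subseteq X$ with all $z_n\in F(Y_0)$. Let $Y\subseteq X\setminus Y_0$ have $N$ elements, $N$ finite, and put $G=F(Y)$. Since $G'\subseteq Z(F)$ and $r_Y(z_n)=1$, applying $r_Y$ gives
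$$G'\subseteq S_k(G)S_k(G)^{-1}.$$

In $G$, both $g^m$ and $[u,v]$ depend only on the classes of $g,u,v$ modulo $G'$. Also $|G/G'|\le e^N$. Hence $|S_k(G)|\le e^{(2k+1)N}$.

On the other hand, write $Y=\{y_1,\dots,y_N\}$. The products of distinct subfamilies of $\langle[y_i,y_j]:i<j\rangle$ are distinct, as the retractions $r_{\{y_i,y_j\}}$ show. So
$$2^{N(N-1)/2}\le|G'|\le e^{2(2k+1)N},$$
which fails for large $N$. $\square_{3.2}$

**3.3 Conclusion.** *Theorem 0.1(3) holds. When the topology exists, it can be taken locally compact.*

*Proof.* A non-discrete complete metric group has no isolated points, so it has at least $\mathfrak c$ elements. The condition on the centre is necessary by 2.4, applied to the identity map.

Conversely, let $C\le Z(F_{\mathbf V}(\omega))$ be a copy of $\mathbb Q$ or $\mathbb Z/p\mathbb Z$. Choose pairwise disjoint countably infinite sets $Y_\alpha\subseteq X$ for $\alpha<\mathfrak c$, and copies $C_\alpha\le Z(F(Y_\alpha))$ of $C$. By 1.2(3) they are central in $F$. The retractions $r_{Y_\alpha}$ show that they generate their direct sum $K$.

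Thus $K$ is isomorphic to $\mathbb R$ or to $(\mathbb Z/p\mathbb Z)^\omega$. Transfer the usual topology to $K$ and declare $K$ open. As $K$ is central, this defines a group topology on $F$. The resulting space is a topological sum of copies of $K$, so it is non-discrete, locally compact and completely metrizable. $\square_{3.3}$

## §4 Nilpotent groups as images of compact groups

Together with 3.1, the following proves 0.1(2).

**4.1 Main Claim.** *Let $\mu$ be infinite. Every nilpotent group of finite exponent and cardinality $\le\mu^{\aleph_0}$ is a homomorphic image of a complete metric group of density $\le\mu$. For $\mu=\aleph_0$ the latter can be taken profinite.*

The point is that a graded inverse limit of free restricted Lie algebras is again free, with extra generators in higher degrees. This is analogous to the theorem of Erman, Sam and Snowden [ESS19] on inverse limits of polynomial rings.

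Fix a prime $p$. Let $R(S)$ be the free restricted Lie algebra over $\mathbb F_p$ on $S$, and let $D_n(G)=\prod_{ip^j\ge n}\gamma_i(G)^{p^j}$ be the Zassenhaus filtration of a group $G$. We use three classical results.

**4.2 Fact.**

1) (See [La54].) $[D_m,D_n]\le D_{m+n}$ and $D_n^p\le D_{pn}$. The sum $L(G)=\bigoplus_{n\ge1}L_n(G)$, where $L_n(G)=D_n(G)/D_{n+1}(G)$, is a restricted Lie algebra over $\mathbb F_p$, functorially in $G$. On homogeneous elements its operations are induced by commutators and $p$-th powers.

2) (Lazard [La54].) The natural map $R(S)\to L(E(S))$ is an isomorphism.

3) (Witt; see [BKS05].) Every restricted subalgebra of a free restricted Lie algebra is free.

*Proof of 4.1.* A nilpotent group of finite exponent is the product of finitely many Sylow subgroups, so it suffices to treat $p$-groups. Such a group has $D_N=1$ for some $N\ge2$. So it suffices to find a suitable group mapping onto $E(S)/D_N(E(S))$, where $|S|=\mu^{\aleph_0}$.

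**Stage A: the group.** Let $I=\mu$ if $\mu>\aleph_0$, and let $I$ be a singleton otherwise. Let $E_k=E(I\times k)$, with the maps $E_{k+1}\to E_k$ killing the new generators. Put
$$H=\varprojlim_kE_k/D_N(E_k),$$
the factors being discrete. This is a complete metric group of density $\le\mu$, profinite if $I$ is a singleton, and $D_N(H)=1$. Put
$$H_d=\varprojlim_kD_d(E_k)/D_N(E_k)\quad(1\le d\le N),\qquad M_d=\varprojlim_kL_d(E_k)\quad(d\ge1).$$

For $d<N$ the natural homomorphism $\sigma_d:H_d\to M_d$ has kernel $H_{d+1}$. It is onto: the maps $D_{d+1}(E_{k+1})\to D_{d+1}(E_k)$ are onto, so compatible lifts can be chosen by induction on $k$. Also $M=\bigoplus_dM_d$ is a restricted subalgebra of $\prod_kL(E_k)$.

Let $\Phi_d\subseteq M_d$ be spanned by the sets $[M_i,M_{d-i}]$ for $0<i<d$ and, if $p\mid d$, by the $p$-th powers of elements of $M_{d/p}$. Choose $Y_d\subseteq M_d$ representing a basis of $M_d/\Phi_d$, and let $Y=\bigcup_dY_d$. By induction on the degree, $Y$ generates $M$. Since $M_1\cong(\mathbb F_p^{(I)})^\omega$, we have $|Y_1|=\mu^{\aleph_0}$.

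A *monomial* is a formal expression built from letters in $Y$ by brackets and $p$-th powers. It can be evaluated in a group or in a restricted Lie algebra. A letter in $Y_d$ has *length* $1$ and *weight* $d$. Both quantities add under brackets and are multiplied by $p$ under $p$-th powers. Monomials span $R(Y)$, which is graded both by length and by weight.

**Stage B: $Y$ generates $M$ freely.** Let $W\subseteq Y$ be finite, with all weights $\le d$, and let $\pi:R(W)\to M$ be the natural map. We show that $\pi$ is injective.

The part of $\pi(R(W))$ in degrees $\le d$ is finite. So for some $k$ the projection $M\to L(E_k)$ is injective on it. Let $\pi':R(W)\to L(E_k)$ be the composite. Let $R^+\subseteq R(W)$ be the span of the monomials of length $\ge2$.

$(*)$ $\ker\pi'\subseteq R^+$.

[Why? The kernel is graded by weight, so consider $w\in\ker\pi'$ of weight $i$. If $i>d$, no letter of $W$ has weight $i$, and $w\in R^+$. If $i\le d$, then $\pi(w)=0$. So the component of $w$ of length $1$ is a combination of members of $Y_i$ whose value lies in $\Phi_i$. Hence that component is zero.]

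By 4.2(2),(3) the image of $\pi'$ is free, so $\pi'$ has a homomorphic section $\tau$ on its image. Let $\theta=\tau\pi'$. For $y\in W$ we have $\theta(y)-y\in\ker\pi'\subseteq R^+$. Hence $\theta$ preserves the component of least length of every non-zero element. So $\theta$ is injective, and therefore so are $\pi'$ and $\pi$.

**Stage C: the homomorphism.** Let $Y^*=\bigcup_{d<N}Y_d$. Define $\alpha:E(Y^*)\to H$ by sending each $y\in Y_d$ to a $\sigma_d$-preimage of $y$ in $H_d$. Apply 4.2(1) in each coordinate to a monomial $c$ over $Y^*$ of weight $d$. If $d\ge N$, then $\alpha(c)=1$. If $d<N$, then $\alpha(c)\in H_d$ and $\sigma_d\alpha(c)$ is the value of $c$ in $M_d$. These values span $M_d$, so the image of $\alpha$ covers each $H_d/H_{d+1}$. As $H_N=1$, $\alpha$ is onto.

Let $\beta:E(Y^*)\to E(Y_1)/D_N(E(Y_1))$ be the surjection killing $Y^*\setminus Y_1$. It remains to prove $\ker\alpha\subseteq\ker\beta$.

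Fix a basis of $R(Y^*)$ consisting of monomials. By 4.2(2), applied in the lengths $1,\dots,N-1$ in turn, every $w\in E(Y^*)$ has the form
$$w=c_1^{e_1}\cdots c_s^{e_s}w',$$
where the $c_i$ are distinct basis monomials of length $<N$, $0<e_i<p$, and $w'\in D_N(E(Y^*))$. Both $\alpha$ and $\beta$ kill $w'$.

Assume $\alpha(w)=1$. If some $c_i$ has weight $<N$, let $d$ be the least such weight. Then
$$0=\sigma_d\alpha(w)=\sum\{e_ic_i:c_i\text{ has weight }d\}\quad\text{in }M,$$
contradicting Stage B. So the weight of each $c_i$ is at least $N$ and exceeds its length. Thus each $c_i$ involves a letter outside $Y_1$. A group monomial vanishes when one of its letters is sent to $1$, so $\beta(w)=1$. $\square_{4.1}$

## §5 On automorphism groups of uncountable structures

Fix $\lambda\ge\mathfrak c$. As in [LS14, §3], we shall recognize a free group inside an inverse limit by the boundedness of word lengths. There boundedness comes from a closure property of the index set. Here it will come from actions on trees in which a letter is read more precisely the farther one is from the root.

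**5.1 Definition.**

1) Let $G=E({}^\omega\lambda)$ and $G_n=E({}^n\lambda)$. A *letter* is a generator of $G$ or its inverse, and an *$n$-letter* is a generator of $G_n$ or its inverse. Restriction of sequences, keeping signs, is written $z\mapsto z{\restriction}n$. It induces homomorphisms $G\to G_n$ and $G_m\to G_n$ for $m\ge n$.

2) For non-decreasing $f:\omega\to\omega$, let $T_f$ be the set of finite sequences $v=(s_0,\dots,s_{j-1})$ such that $s_i$ is an $f(i)$-letter and $s_{i+1}{\restriction}f(i)\ne s_i^{-1}$ whenever $i+1<j$. Call $j$ the *depth* of $v$. The empty sequence is the root $o_f$.

3) For such a $v$ and a letter $z$, define $vz\in T_f$ as follows. If $j>0$ and $z{\restriction}f(j-1)=s_{j-1}^{-1}$, delete the last term of $v$. Otherwise append $z{\restriction}f(j)$.

If $z$ appends a term, then $z^{-1}$ deletes it. If $z$ deletes $s_{j-1}$, then $z^{-1}$ appends it again, by the condition in (2). So $G$ acts on $T_f$ on the right.

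**5.2 Claim.**

1) *If $f\le n$ everywhere, the action on $T_f$ factors through $G_n$. For the constant function $\bar n$, the set $T_{\bar n}$ is $G_n$, written in reduced words, with right multiplication.*

2) *If $f\le f'$, there is a $G$-equivariant map $\pi:T_{f'}\to T_f$ which preserves the root and does not increase depth. If $f$ and $f'$ agree below $j$, then $\pi$ is the identity on sequences of depth $\le j$.*

3) *Suppose $f(i)=n$ for all $i\ge j$, and read a reduced word of $G_n$ starting at $o_f$. Once the depth exceeds $j$, each further letter increases it by one.*

*Proof.* Part (1) is immediate from the definition.

2) Put $\pi(s_0,\dots,s_{j-1})=o_fz_0\cdots z_{j-1}$, where $z_i$ is any letter extending $s_i$. The letter $z_i$ acts here at depth $\le i$, so only $z_i{\restriction}f(i)$ matters, and $\pi$ is well defined. We have $\pi(vz)=\pi(v)z$ whenever $z$ appends to $v$. Deleting is inverse to appending, so $\pi$ is equivariant. The other statements can be read off the formula.

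3) The step which first takes the depth above $j$ appends a whole $n$-letter. The next letter is not its inverse, so it too is appended whole, and so on. $\square_{5.2}$

Let $A$ be the disjoint union of all the $T_f$. There are $\mathfrak c$ functions $f$, so $|A|=\lambda$. A reduced word of $G$ stays reduced in $G_n$ for large $n$, so $G$ acts faithfully on $A$.

**5.3 Main Claim.** *Let $g$ be a permutation of $A$ which agrees on each finite subset of $A$ with some element of $G$. Then $g\in G$.*

*Proof.* The permutation $g^{-1}$ satisfies the same assumption. Let $g_n=o_{\bar n}g\in G_n$. Approximating $g$ at two points at a time gives:

$(*)_1$ $g_{n+1}$ restricts to $g_n$; if $f\le n$, then $g$ acts on $T_f$ as $g_n$; and $g$ commutes with the maps $\pi$ of 5.2(2).

In particular, the sequence attached to $g^{-1}$ is $\langle g_n^{-1}:n<\omega\rangle$. The main step is:

$(*)_2$ The lengths of the reduced words $g_n$ are bounded.

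Suppose not. Let $P_n$ be the linearly ordered set of positions in $g_n$. Restrict $g_{n+1}$ letter by letter, and reduce it to $g_n$ by a fixed sequence of cancellations. This identifies $P_n$ with the set of surviving positions in $P_{n+1}$.

For $q\in P_n$, let $g_n[q]$ be the initial segment of $g_n$ up to and including $q$. No cancelled pair has a surviving position between its members. Hence $g_m[q]$ maps to $g_n[q]$ in $G_n$ whenever $m\ge n$ and $q\in P_n$.

The linear order $\bigcup_nP_n$ is infinite, so it contains a strictly monotone infinite sequence. Replacing $g$ by $g^{-1}$, with the mirror-image cancellations, reverses this order. So we may assume that there are positions $q_{-1}<q_0<q_1<\cdots$.

Choose $n_0\le n_1\le\cdots$ with $q_{-1},\dots,q_i\in P_{n_i}$. Define $f(i)=n_i$ and $f_i=\min(f,n_i)$, so that $f_i(\ell)=n_i$ for $\ell\ge i$. We show by induction on $i$:

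$\circledast_i$ The vertex $o_{f_i}\,g_{n_i}[q_i]$ has depth at least $i+2$.

For $i=0$, the function $f_0$ is constant and $g_{n_0}[q_0]$ is a reduced word of length $\ge2$. Now assume $\circledast_i$. The map $\pi:T_{f_{i+1}}\to T_{f_i}$ sends $o_{f_{i+1}}g_{n_{i+1}}[q_i]$ to $o_{f_i}g_{n_i}[q_i]$. So the former vertex has depth $\ge i+2$. By 5.2(3) with $j=i+1$, reading on to $q_{i+1}$ increases the depth. This gives $\circledast_{i+1}$.

By 5.2(3) with $j=i$, the vertex $o_{f_i}g_{n_i}$ also has depth $\ge i+2$. By $(*)_1$ it is the image of $o_fg$ under $\pi:T_f\to T_{f_i}$. So the single vertex $o_fg$ has depth $\ge i+2$ for every $i$. This is impossible, and $(*)_2$ is proved.

The lengths of the $g_n$ are non-decreasing, hence eventually constant. From then on no cancellation occurs. Taking unions of the letters position by position, we obtain $w\in G$ restricting to every $g_n$. By $(*)_1$, $g$ and $w$ agree on $T_f$ for every bounded $f$.

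Finally, let $f$ be arbitrary and $v\in T_f$. Choose $n$ so large that $\min(f,n)$ agrees with $f$ below the depths of $vg$ and $vw$. With $\pi:T_f\to T_{\min(f,n)}$ we have, as finite sequences,
$$vg=\pi(vg)=\pi(v)g=\pi(v)w=\pi(vw)=vw.$$
So $g=w$. $\square_{5.3}$

*Proof of 0.2(1).* List the $G$-orbits of finite non-empty tuples from $A$ as $\langle O_\alpha:\alpha<\lambda\rangle$, allowing repetitions. Let $\mathbb A$ have universe $A\sqcup\lambda$, a predicate for $A$, the well-ordering of $\lambda$, and for each $k\ge1$ the relation
$$\{(\alpha,v_1,\dots,v_k):(v_1,\dots,v_k)\in O_\alpha\}.$$
The automorphisms of $\mathbb A$ are the permutations which fix $\lambda$ pointwise and preserve every $O_\alpha$. By 5.3, $\operatorname{Aut}(\mathbb A)\cong G$. $\square$

*Proof of 0.2(2).* Let $\varphi$ map $\operatorname{Aut}(\mathbb A)$ onto $F=F_{\mathbf V}(X)$; automorphisms now act on the left. Write the universe as an increasing union of sets $A_n$ of cardinality $<\lambda$. Choose distinct $a_n\in X$ with preimages $\tilde a_n$. By induction on $n$ choose $B_n$ and $b_n\in\operatorname{Aut}(\mathbb A)$ such that:

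(a) $B_n\supseteq A_n$ has cardinality $<\lambda$ and is invariant under the countable group generated by $b_0,\dots,b_{n-1}$ and all the $\tilde a_i$;

(b) $b_n$ fixes $B_n$ pointwise;

(c) $\varphi(b_n)=x_n^{-1}y_n$, where the generators $x_n,y_n,a_n\in X$ for $n<\omega$ are all distinct.

This is possible because $|X|>\lambda^{|B_n|}$, so two unused generators have preimages which agree on $B_n$.

Let $t_n(h)$ be $[h,\tilde a_n]$ for all $n$, or $h^2$ for all $n$, and define $s_{i,n}$ as in 2.1. By (a) and (b), the automorphisms $s_{i,n}(1)$ and $s_{i,n+1}(1)=s_{i,n}(b_n)$ induce the same permutation of $B_n$. So $\langle s_{i,n}(1):n\ge i\rangle$ converges pointwise, together with its inverses, to an automorphism $h_i$. The group operations are continuous for pointwise convergence, so $h_i=b_it_i(h_{i+1})$.

With the first choice of $t_n$, Claim 1.3 gives $x_n^{-1}y_n\in Z_n(F)$ for large $n$. So $\mathbf V$ is nilpotent by 1.2(1).

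If $\mathbf V$ has infinite exponent, use the second choice, and let $u$ be the image of $h_0$ in the free abelian group on $X$. Then $u\equiv\sum_{i\le n}2^i(y_i-x_i)\pmod{2^{n+1}}$ for every $n$. So every $y_n$ has a non-zero coefficient in $u$, a contradiction. $\square$

**5.4 Remark.** Conclusion 4.5(2) of [Sh11] concerns $\lambda=\sum_n\lambda_n$ with $2^{\lambda_n}$ strictly increasing, and excludes free automorphism groups of cardinality above $\mu=\sum_n2^{\lambda_n}$. The same statement is quoted in [LS14, Theorem 1.3] and used for Corollary 1.5 there.

Let $\lambda$ be uncountable. If $\lambda$ is not a strong limit, then $\lambda^\kappa\le\mu$ for all $\kappa<\lambda$, so the statement is true by 0.2(2). If $\lambda$ is a strong limit, then $\mathfrak c<\mu=\lambda<\lambda^{\aleph_0}$, so it is false by 0.2(1).

The gap is in [Sh11, Claim 2.4(2)]. Agreement on the sets $A_n$ need not define a group topology when those sets are infinite: conjugation by $h$ can be discontinuous if $h(A_0)$ lies in no $A_n$. Theorem 0.1 of [Sh11] is not affected.
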